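\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\B}{\mathrm{B}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\uB}{\underline{\mathrm{B}}}
\newcommand{\uE}{\underline{\mathrm{E}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\Tb}{\overline{T}}
\newcommand{\rH}{\widetilde{H}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
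\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\colim}{colim}

\title{Nullification of classifying spaces at a set of primes:\\
Lie groups and a cohomological criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a Lie group with any number of components, for instance a discrete group, and let $\cP$ be a set of primes. We identify the nullification of $\B G$ with respect to $\bigvee_{p\in\cP}\B\Z/p$ with the orbit space of the classifying space for the family of finite $\cP$-subgroups. The only hypothesis is that certain cohomology algebras attached to $\pi_0G$ be locally finite over the Steenrod algebra. For countable $\pi_0G$ it is also necessary when these algebras are of finite type, or when their elements of positive degree are nilpotent. We show that in general no condition on these algebras is both necessary and sufficient.
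\end{abstract}

\section{Introduction}

Let $G$ be a Lie group. We put no restriction on the group of components $\Gamma=\pi_0G$, so every discrete group is allowed. For a set of primes $\cP$, write $\E_\cP G$ for the classifying $G$-CW-complex of the family of finite subgroups whose order involves only primes of $\cP$, and put
$$\B_\cP G=\E_\cP G/G,\qquad W_\cP=\bigvee_{p\in\cP}\B\Z/p .$$
When $\cP$ contains all the primes we write $W_\infty$ for $W_\cP$. If moreover $G$ is discrete, then $\E_\cP G$ and $\B_\cP G$ are the classifying spaces $\uE G$ and $\uB G$ for proper actions and proper bundles.

Flores proved in \cite[Theorem 3.2]{Fl} that the nullification $\bP_{W_\infty}\B G$ is homotopy equivalent to $\uB G$ if $G$ is discrete and $\uB G$ has a finite-dimensional model. His paper points to three limits of this result. The statement fails for the circle. Some hypothesis on $\uB G$ is needed, because by Leary and Nucinkis \cite{LN} this space can have any connected homotopy type, and he asks for cohomological conditions that could replace finite dimension. Finally, all the torsion primes of $G$ have to be treated together. At a single prime he obtains the answer for special classes, such as nilpotent groups, supersoluble groups at odd primes and three wallpaper groups. The difficulty is that $\B_\cP G$ is usually infinite-dimensional even if $\uE G$ is not, so Miller's theorem \cite{Mi} does not apply to it.

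At one prime, the nullification of $\B G$ was computed by Dwyer \cite{Dw} for compact Lie groups with $\pi_0G$ a $p$-group, and by Flores \cite{Fl2} for finite groups. Castellana and Flores \cite[Theorem 4.2]{CF} extended these results to a class of spaces with finite fundamental group that contains the classifying spaces of all compact Lie groups. In these cases the universal cover of the nullification is mod $p$ acyclic, which is far from true for infinite discrete groups.

Here we deal with the three limits at once. Let $N\leq\Gamma$ be the subgroup generated by the elements of $p$-power order, for $p\in\cP$. A module over the Steenrod algebra is \emph{locally finite} if each element generates a finite submodule. Consider the following condition.
\begin{itemize}
\item[(LF)] For each $p\in\cP$ and each subgroup $N\leq K\leq\Gamma$ with $[K:N]\in\{1,p\}$, the algebra $H^*(\uB K;\F_p)$ is locally finite.
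\end{itemize}

\medskip
\noindent{\bf Theorem \ref{main}.} {\sl Let $G$ be a Lie group and $\cP$ a set of primes.
\begin{enumerate}
\item If {\rm (LF)} holds, then $\bP_{W_\cP}\B G\simeq\B_\cP G$.
\item Suppose that $\Gamma$ is countable and that, for each $p\in\cP$, either $H^*(\uB N;\F_p)$ is of finite type or the elements of positive degree of the mod $p$ algebras in {\rm (LF)} are nilpotent. Then $\bP_{W_\cP}\B G\simeq\B_\cP G$ if and only if {\rm (LF)} holds.
\item In all cases, the equivalence holds for $G$ if and only if it holds for $\Gamma$.
\end{enumerate}}

When $\cP$ is the set of all primes, the spaces $\uB K$ are coverings of $\uB\Gamma$, so (1) contains the theorem of \cite{Fl}. If $\uE\Gamma$ has a finite-dimensional model, (LF) holds for every $\cP$. The circle is no longer an exception, because the right family consists of the finite subgroups and not of the compact ones.

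One would like a cohomological criterion that is necessary and sufficient for all countable groups. We prove that the algebras in (LF) cannot provide one.

\medskip
\noindent{\bf Theorem \ref{twins}.} {\sl There are countable discrete groups $G$ and $G'$, generated by torsion elements, such that $H^*(\uB G;\F_p)\cong H^*(\uB G';\F_p)$ as unstable algebras for every prime $p$, while
$\bP_{W_\infty}\B G\simeq\uB G$ and $\bP_{W_\infty}\B G'\not\simeq\uB G'$.}

\medskip
The paper is organized as follows. In section 2 we compute the fundamental group of $\B_\cP G$ and the mod $p$ homology of its coverings. Section 3 studies $\B\Z/p$-null spaces, also called Miller spaces. Lannes and Schwartz \cite{LS} showed that a simply connected space of finite type is a Miller space exactly when its cohomology is locally finite. The spaces $\uB K$ need not be of finite type, and we prove the form of that theorem which survives without this assumption. The main theorem is deduced in section 4. Section 5 applies it to several classes of groups, and shows that the equivalence $\bP_{W_\infty}\B G\simeq\uB G$ already fails for a virtually abelian group and for a finitely presented metabelian group. The last section proves Theorem \ref{twins}.

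\section{The spaces $\E_\cF G$ and $\B_\cF G$ for a Lie group}

Let $A$ be a connected complex. A connected space $Y$ is \emph{$A$-null} if $\map_*(A,Y)$ is weakly contractible, and $Y\to\bP_AY$ denotes the universal map to an $A$-null space. We call a map a \emph{$\bP_A$-equivalence} if $\bP_A$ turns it into an equivalence. Such maps are closed under homotopy colimits, and include those whose homotopy fibre has contractible $A$-nullification \cite[1.D.3, 1.H.1]{DF}. A $\bP_{W_\cP}$-equivalence is an isomorphism on homology with coefficients in $\Z[\cP^{-1}]$, because $W_\cP$ is acyclic for these coefficients.

Let $\cF$ be a family of finite subgroups of $G$, closed under conjugation and subgroups. A model for $\E_\cF G$ is a $G$-CW-complex with isotropy in $\cF$ whose $H$-fixed set is weakly contractible for each $H\in\cF$ \cite[section 1]{Lu}. Its orbit space is $\B_\cF G$. We keep the letter $\cF$ for the restriction of the family to a subgroup. There is a canonical map
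$$f\colon\B G\simeq\E G\times_G\E_\cF G\longrightarrow\B_\cF G,$$
and over an open cell with isotropy $H$ it is the projection with fibre $\B H$.

The next lemma is \cite[Proposition 3]{LN} in the discrete case.

\begin{lem}\label{pi1}
Let $G_\cF$ be generated by the identity component of $G$ and the members of $\cF$. Then $\pi_1\B_\cF G=G/G_\cF$, and the covering that corresponds to $L/G_\cF$ is $\B_\cF L$.
\end{lem}

\begin{proof}
For an open subgroup $L$, the complex $\E_\cF G$ is a model for $\E_\cF L$. The discrete group $G/G_\cF$ freely permutes the cells of $\E_\cF G/G_\cF$. So it suffices to show that $\B_\cF G$ is simply connected when $G=G_\cF$. The map $f$ is onto on fundamental groups, because the spaces $\B H$ are connected. Each $H\in\cF$ fixes a point, so $f$ is null on $\B H$. The images of these subgroups generate $\pi_1\B G=\pi_0G$.
\end{proof}

The following argument combines a transfer with the usual discrete approximation of a $p$-toral group; compare \cite{Dw}.

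\begin{lem}\label{acyclic}
If $G$ has finitely many components and $\cF$ contains all its finite $p$-subgroups, then $\B_\cF G$ is $\F_p$-acyclic.
\end{lem}

\begin{proof}
Let $C$ be a maximal compact subgroup. Every finite subgroup is conjugate into $C$, and multiplication gives a diffeomorphism $V\times C\cong G$, where $V\subset G$ is a Euclidean space on which $C$ acts linearly by conjugation \cite[XV.3.1]{Ho}. Hence $G\times_C\E_\cF C$, which is $V\times\E_\cF C$ as a $C$-space, is a model for $\E_\cF G$. So we may assume that $G$ is compact. Put $E=\E_\cF G$.

Let $\mathbb T$ be a maximal torus, of rank $r$, and let $S$ be the preimage in $N_G(\mathbb T)$ of a Sylow $p$-subgroup of $N_G(\mathbb T)/\mathbb T$. Then $\chi(G/S)$ is prime to $p$. Oliver's transfer (see \cite{LMM}) is a map $H^*(E/S;\F_p)\to H^*(E/G;\F_p)$ whose composite with the map induced by the projection is multiplication by $\chi(G/S)$. Thus it is enough to prove that $E/S$ is $\F_p$-acyclic. By \cite{Il}, the restriction of $E$ to a closed subgroup has the equivariant homotopy type of a CW-complex for that subgroup, so we may take $E=\E_\cF S$.

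Let $\mathbb T_\infty\leq\mathbb T$ consist of the elements of $p$-power order. Since $\mathbb T/\mathbb T_\infty$ is uniquely $p$-divisible, the map $S/\mathbb T_\infty\to S/\mathbb T$ splits. Hence there are finite $p$-subgroups $S_1\leq S_2\leq\cdots$ of $S$, each mapping onto $S/\mathbb T$, whose union contains $\mathbb T_\infty$. We claim that
$$\colim_nH_*(Y/S_n;\F_p)\longrightarrow H_*(Y/S;\F_p)$$
is an isomorphism for every $S$-CW-complex $Y$ with finite isotropy. Both sides are equivariant homology theories, so we may take $Y=S/H$ with $H$ finite. The left side is then $H_*(D/H;\F_p)$, where $D$ is the telescope of the right $H$-manifolds $S_n\backslash S$. These are tori, and $D\simeq K(\Z[1/p]^r,1)$ is $\F_p$-acyclic. Also $D$ has the $H$-homotopy type of a finite-dimensional $H$-complex. By Smith theory and the transfer, $D/H$ is $\F_p$-acyclic \cite[Chapter III]{Br}. This proves the claim.

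Finally $S_n\in\cF$, so $E/S_n$ is contractible. The claim for $Y=E$ finishes the proof.
\end{proof}

For $K\leq\Gamma$, let $G_K$ be its preimage in $G$. For discrete groups, part (1) below is essentially \cite[Corollary 3.3]{Fl}.

\begin{prop}\label{model}
For every Lie group $G$ and every set of primes $\cP$ the following holds.
\begin{enumerate}
\item The map $f\colon\B G\to\B_\cP G$ is a $\bP_{W_\cP}$-equivalence.
\item We have $\pi_1\B_\cP G=\Gamma/N$, and the covering that corresponds to $K/N$ is $\B_\cP G_K$.
\item For $K\leq\Gamma$ and $p\in\cP$, the canonical map $\B_\cP G_K\to\uB K$ is an isomorphism on mod $p$ homology.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By induction over the skeleta, $\B G\to\B_\cF G$ is a $\bP_{W_\cP}$-equivalence whenever $\bP_{W_\cP}\B H\simeq *$ for all $H\in\cF$. So we need the latter for every finite $\cP$-group $H$. For a $p$-group it follows by induction on the order, using the fibration defined by a central subgroup $\Z/p$. In general, let $\cF$ be the family of subgroups of $H$ of prime power order. Then $\B H\to\B_\cF H$ is a $\bP_{W_\cP}$-equivalence, and so $\B_\cF H$ is rationally acyclic. By the two lemmas it is also simply connected and $\F_q$-acyclic for every prime $q$. Hence it is contractible.

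(2) By Lemma \ref{pi1}, it suffices to lift each $\gamma\in\Gamma$ of $p$-power order to an element of $p$-power order. Choose a lift in a maximal compact subgroup of $G_{\langle\gamma\rangle}$. The closed subgroup it generates is the product of a torus and a finite group. So there is a lift of finite order, and we take its $p$-part.

(3) The product $\E_\cP G_K\times\uE K$ is a model for $\E_\cP G_K$. Project its orbit space to $\uB K$. Over an open cell with isotropy $H$, this map is the projection with fibre $\B_\cP G_H$. Since $H$ is finite, that fibre is $\F_p$-acyclic by Lemma \ref{acyclic}. Induction over the skeleta of $\uB K$ gives the result.
\end{proof}

\section{Miller spaces without finite type hypotheses}

In this section $p$ is a fixed prime, (co)homology has coefficients in $R=\F_p$, and $\cA$ is the Steenrod algebra. We write $Z=\B\Z/p$, with one cell in each dimension, and $Z_k$ for its $2k$-skeleton. \emph{Null} means $Z$-null when applied to a space, and $[-,-]$ denotes pointed homotopy classes. A \emph{small covering} of a connected complex is a connected covering whose fundamental group has order $1$ or $p$.

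\begin{thm}\label{miller}
Let $Y$ be a connected CW-complex, with universal cover $\widetilde Y$.
\begin{enumerate}
\item If every small covering of $Y$ has locally finite cohomology, then $Y$ is null.
\item The converse holds if the homotopy groups of $Y$ are countable and either $H^*\widetilde Y$ is of finite type, or all classes of positive degree in the cohomology of the small coverings are nilpotent.
\end{enumerate}
\end{thm}

The proof of (1) follows the scheme of Miller \cite{Mi} and Lannes \cite{La}. To dispense with finite type we replace $Z$ by the system of its skeleta. This also makes visible the phantom maps that matter in (2), whose prototype is the universal phantom map of Gray and McGibbon \cite{GM}. For a related use of the Mittag-Leffler condition see \cite{St}.

\subsection{Unstable modules and towers}

Let $\cU$ be the category of unstable $\cA$-modules, and let $T=\mathrm{Id}\oplus\Tb$ be Lannes' functor, where $\Tb$ is left adjoint to $\rH^*Z\otimes-$. We use the following facts, none of which requires finite type \cite{La}, \cite[Chapters 3 and 6]{Sc}. The functor $T$ is exact, commutes with sums and tensor products, and preserves unstable algebras. For an unstable algebra $\Lambda$, the degree zero part of $T\Lambda$ is the ring of continuous $\F_p$-valued functions on the profinite set of unstable algebra maps $\Lambda\to H^*Z$. Finally, $\Tb U=0$ if and only if $U$ is locally finite.

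Let $\nu(U)\in\{0,1,\dots,\infty\}$ be the lowest degree in which $\Tb U$ is nonzero. Thus $\nu(U)=\infty$ means that $U$ is locally finite, and $\nu(U)\geq1$ means that $\Hom_\cU(U,\rH^*Z)=0$. The condition $\nu\geq n$ passes to sums, subquotients and extensions.

By a \emph{right module} we mean a positively graded right $\cA$-module $M$ whose degreewise dual $M^*$ is unstable. A tower is \emph{pro-trivial} if each term receives the trivial map from some later term.

\begin{lem}\label{towers}
A tower of vector spaces $(V_k)$ is pro-trivial if and only if $\colim_kV_k^*=0$. For a right module $M$ and a finite $L\in\cU$ there is a natural isomorphism
\begin{equation}\label{dual}
\Hom_\cU\big(\Tb(M^*),L\big)\cong\Big(\colim_k\Hom_\cA(\rH_*Z_k\otimes L^*,M)^*\Big)^*.
\end{equation}
\end{lem}

\begin{proof}
A pro-trivial tower clearly has $\colim V_k^*=0$. Otherwise there is a $k$ for which the images $I_j$ of $V_j\to V_k$ are all nonzero, and we need a functional that vanishes on no $I_j$. This is clear if the $I_j$ stabilize. If they do not, choose a vector in $I_j\setminus I_{j+1}$ whenever this set is nonempty. These vectors are independent, and we send all of them to $1$.

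For a finite $L'\in\cU$, the space $\Hom_\cA(L'^*,M)$ is the kernel of a natural map between finite sums of homogeneous components of $M$. Therefore
$$\Hom_\cU(M^*,L')=\Hom_\cA(L'^*,M^{**})=\Hom_\cA(L'^*,M)^{**}.$$
Take $L'=\rH^*Z_k\otimes L$ and pass to the inverse limit over $k$.
\end{proof}

The next lemma needs an argument because $(M\otimes M)^*$ is in general larger than $M^*\otimes M^*$.

\begin{lem}\label{tensor}
Let $M$ be a right module with $\nu(M^*)\geq n$, where $1\leq n\leq\infty$. Then every product of copies of $M^*$ has $\nu\geq n$, and $\nu((M^{\otimes w})^*)\geq n+w-1$ for all $w\geq1$.
\end{lem}

\begin{proof}
The functor $U\mapsto(U^j)^*$ is represented in $\cU$ by the finite Brown--Gitler module $J(j)$. By Lemma \ref{towers}, $\Tb(M^*)$ vanishes in degree $j$ exactly when the tower $\Hom_\cA(\rH_*Z_k\otimes J(j)^*,M)$ is pro-trivial. This property passes to any sum of copies of $M$, which proves the first claim.

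For $m\geq1$, form the product of copies of $M^*$ indexed by the elements $x\in(M_m)^*$. Let $U_m$ be the submodule generated by $e=(x)_x$. It is of finite type, vanishes below degree $m$, and has $\nu(U_m)\geq n$. Regard $M_m$ as a plain vector space. The rule $a\mapsto(\theta e\mapsto a\theta)$ defines a module map $M\to U_m^*\otimes M_m$ that is injective in degree $m$. Hence $M$ embeds in $\bigoplus_mU_m^*\otimes M_m$, a sum with finitely many terms in each degree.

Taking tensor powers and dualizing, we see that $(M^{\otimes w})^*$ is a quotient of a sum of modules $U_{m_1}\otimes\dots\otimes U_{m_w}$. The value of $\Tb$ on such a module is a sum of $w$-fold tensor products of modules $U_{m_i}$ or $\Tb U_{m_i}$, with at least one factor of the second kind. That factor vanishes below degree $n$, and all the others vanish in degree $0$.
\end{proof}

\subsection{The Bousfield--Kan spectral sequence}

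Let $X$ be simply connected, and let $X\to R^{\bullet+1}X$ be its Bousfield--Kan resolution \cite{BK}, with partial totalizations $R_sX$ and totalization $R_\infty X$. Put $M=\rH_*X$ and $C^s=\rH_*(R^{s+1}X)$. These are cocommutative coalgebras without counit, and $\Prim$ denotes their primitives.

\begin{lem}\label{prim}
The right module $H^b(\Prim C^\bullet)$ is a subquotient of $\bigoplus_{w>b}(M^{\otimes w})^{\oplus c(b,w)}$, for some finite numbers $c(b,w)$.
\end{lem}

\begin{proof}
Let $\bS V=\bigoplus_{w\geq1}(V^{\otimes w})^{\Sigma_w}$ be the cofree graded cocommutative coalgebra on a positively graded vector space $V$. For a coalgebra $C$, the primitives of the standard resolution $C\to\bS^{\bullet+1}C$ form a cosimplicial vector space $D^\bullet C$ with $D^bC=\bS^bC$. If $C$ is the reduced homology of a connected space, all the structure maps are $\cA$-linear by the Cartan formula.

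Consider the double complex $D^bC^s$. The space $R^{s+1}X$ is a product of spaces $K(A_m,m)$ with $m\geq2$ and $A_m$ an $\F_p$-vector space. By the computations of Serre and Cartan, $C^s$ is cofree as a coalgebra. So $\Prim C^s\to D^\bullet C^s$ is a quasi-isomorphism. In the other direction, $M\to C^\bullet$ has an extra codegeneracy as an augmented cosimplicial graded vector space. The functor $\bS^b$ preserves it, so $D^bM\to D^bC^\bullet$ is a quasi-isomorphism. Thus $H^b(\Prim C^\bullet)\cong H^b(D^\bullet M)$ as right modules.

The inclusion $\bS V\subset\bigoplus_{w\geq1}V^{\otimes w}$ embeds $\bS^bM$ in a sum of modules $M^{\otimes w}$, indexed by the planar trees with $b$ levels and $w$ leaves. Each of the $b$ codegeneracies applies the projection $\bS\to\mathrm{Id}$ at one level. It is therefore the restriction of the projection onto the trees that do not branch at that level. The normalized cochains, which are the joint kernel of the codegeneracies, involve only trees that branch at every level. Such trees have more than $b$ leaves.
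\end{proof}

Let $\cV\subset\cU$ be the full subcategory of modules in which $\mathrm P^ix=0$ whenever $|x|=2i$ (for $p=2$, $\mathrm{Sq}^ix=0$ whenever $|x|=i$), for all $i\geq0$. It is closed under sums and subquotients and contains all suspensions. By the Cartan formula it is closed under tensoring with any unstable module.

For $m\geq1$ let $F'(m)=I/I^2$, where $I=\rH^*K(\Z/p,m)$. A module $U\in\cV$ gives an unstable algebra $\F_p\oplus U$ with trivial products, so $\Hom_\cU(F'(m),U)=U^m$. Hence the $F'(m)$ are projective generators of $\cV$. The module $TF'(m)=TI/(TI)^2$ lies in $\cV$, because $TI$ is an $\cA$-stable ideal of an unstable algebra. Moreover $\Tb F'(m)$ is projective in $\cV$, since it represents the exact functor $U\mapsto(\rH^*Z\otimes U)^m$.

With $A_m$ as in the last proof, $\Prim C^s=\bigoplus_mF'(m)^*\otimes A_m$. In particular $(\Prim C^s)^*$ is a sum of modules $F'(m)$. For a pointed complex $A$ and $t\geq1$, taking homology identifies $[\Sigma^tA,R^{s+1}X]$ with $\Hom_\cA(\Sigma^t\rH_*A,\Prim C^s)$, as both are $\prod_m\Hom(\rH_m\Sigma^tA,A_m)$. So the spectral sequence of the tower $\map_*(A,R_sX)$ has
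$$E_2^{s,t}(A)=H^s\Hom_\cA(\Sigma^t\rH_*A,\Prim C^\bullet),\qquad t\geq1.$$
We use this as a definition when $s>t$.

\begin{prop}\label{E2}
Suppose that $n=\nu(\rH^*X)\geq1$. Then the tower $(E_2^{s,t}(Z_k))_k$ is pro-trivial whenever $t\geq1$ and $t-s<n$. If $n$ is finite, the tower $(E_2^{0,n}(Z_k))_k$ is not pro-trivial.
\end{prop}

\begin{proof}
The chain complex $Q_\bullet=\Tb((\Prim C^\bullet)^*)$ consists of projectives of $\cV$. By Lemmas \ref{tensor} and \ref{prim} and the exactness of $\Tb$, the module $H_bQ_\bullet$ vanishes below degree $n+b$. By (\ref{dual}),
$$H^s\Hom_\cV(Q_\bullet,\Sigma^t\F_p)\cong\big(\colim_kE_2^{s,t}(Z_k)^*\big)^*,$$
so the tower is pro-trivial exactly when the left side is zero.

An object of $\cV$ that vanishes below degree $d$ is a quotient of a projective that vanishes below degree $d$, by a map that is bijective in degree $d$. It therefore has a projective resolution whose $a$-th term vanishes below degree $d+a$. It follows that $\Ext_\cV^a(H_bQ_\bullet,\Sigma^t\F_p)=0$ for $t<n+a+b$. These groups form the second page of a spectral sequence converging to $H^{a+b}\Hom_\cV(Q_\bullet,\Sigma^t\F_p)$, and the first claim follows.

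For the second, apply $\Tb$ to the exact sequence $(M\otimes M)^*\to M^*\to(\Prim M)^*\to0$. By Lemma \ref{tensor}, the module $H_0Q_\bullet=\Tb((\Prim M)^*)$ agrees with $\Tb(M^*)$ in degrees $\leq n$. Its lowest nonzero degree is thus $n$, and it maps onto $\Sigma^n\F_p$.
\end{proof}

We need two more published results. If $A$ is connected and $\Z[1/p]$-acyclic, as $Z$ and $Z_k$ are, and $X$ is simply connected, then \cite[Theorem 1.5]{Mi} gives
\begin{equation}\label{completion}
\map_*(A,X)\simeq\map_*(A,R_\infty X).
\end{equation}
Also, a tower of countable groups either is Mittag-Leffler, or has uncountable $\lim^1$ \cite[Theorem 2]{MM}.

\begin{prop}\label{sc}
Let $X$ be simply connected. If $H^*X$ is locally finite, then $X$ is null. Conversely, if $X$ is null, has countable homotopy groups and satisfies $\nu(\rH^*X)\geq1$, then $H^*X$ is locally finite.
\end{prop}

\begin{proof}
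Suppose that $H^*X$ is locally finite. The complex defining $E_2^{*,t}(Z)$ is the limit of the surjective tower of complexes defining $E_2^{*,t}(Z_k)$. By Proposition \ref{E2} and the Milnor sequence, $E_2^{s,t}(Z)=0$ for all $s$ and all $t\geq1$. The term $E_2^{0,0}(Z)$ consists of maps of unstable coalgebras $H_*Z\to H_*X$, and it is a point because $\Hom_\cU(\rH^*X,\rH^*Z)=0$. The connectivity lemma \cite[IX.5.1]{BK} shows that $\map_*(Z,R_\infty X)$ is weakly contractible. By (\ref{completion}), $X$ is null.

For the converse, suppose that $n=\nu(\rH^*X)$ is finite. We make three observations.

(a) \emph{The tower $([\Sigma^nZ_k,X])_k$ is pro-trivial.} Its $\lim$ and $\lim^1$ are trivial because $X$ is null. Its groups are countable, so it is Mittag-Leffler. A Mittag-Leffler tower with trivial limit is pro-trivial.

(b) \emph{For each $k$ there is an $s\geq1$ such that $[\Sigma^nZ_k,R_sX]$ and $[\Sigma^nZ_k,X]$ have the same image in $[\Sigma^nZ_k,R_0X]$.} The groups $[\Sigma^nZ_k,R_sX]$ are countable. By (\ref{completion}), their $\lim^1$ over $s$ embeds in the countable set $[\Sigma^{n-1}Z_k,X]$. So they form a Mittag-Leffler tower. The stable image at level $0$ is then the image of the limit, and $[\Sigma^nZ_k,X]$ maps onto the limit.

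(c) \emph{For each $k$ and $s\geq1$ there is a $k'\geq k$ such that every element of $E_2^{0,n}(Z_{k'})\subset[\Sigma^nZ_{k'},R_0X]$ lifts to $R_sX$ after restriction to $\Sigma^nZ_k$.} For $s=1$ take $k'=k$. For $s\geq2$, a class in $[\Sigma^nA,R_{s-1}X]$ has an obstruction in $E_2^{s,n+s-1}(A)$, natural in $A$. If this vanishes, the image of the class in $[\Sigma^nA,R_{s-2}X]$ lifts to $R_sX$ (\cite[IX.4, X.6--7]{BK}; see also \cite{Bo}). By Proposition \ref{E2} there is a $k_1\geq k$ for which $E_2^{s,n+s-1}(Z_{k_1})\to E_2^{s,n+s-1}(Z_k)$ is zero. The number $k'$ given by induction for $k_1$ and $s-1$ then works for $k$ and $s$.

Now fix $k$. By (a), choose $l$ such that $[\Sigma^nZ_l,X]\to[\Sigma^nZ_k,X]$ is trivial. By (b) and (c), there is an $l'$ such that every element of $E_2^{0,n}(Z_{l'})$ lifts to $X$ over $\Sigma^nZ_l$. It therefore vanishes in $E_2^{0,n}(Z_k)$. So $(E_2^{0,n}(Z_k))_k$ is pro-trivial, contrary to Proposition \ref{E2}.
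\end{proof}

\subsection{The fundamental group}

For connected $Y$ there is a fibration $\map_*(Z,\widetilde Y)\to\map_*(Z,Y)\to\Hom(\Z/p,\pi_1Y)$ with discrete base. Hence:
\begin{itemize}
\item[$(*)$] $Y$ is null if and only if $\widetilde Y$ is null and every map $Z\to Y$ is trivial on $\pi_1$.
\end{itemize}
In particular, the connected coverings of a null space are null.

\begin{lem}\label{lift}
Suppose that a map of connected complexes $Y\to Y'$ induces an isomorphism on $\pi_1$ and on the mod $p$ homology of the universal covers. Then every map $Z\to Y'$ lifts to $Y$ up to free homotopy, and $Y$ is null if and only if $Y'$ is null.
\end{lem}

\begin{proof}
The homotopy fibre $F$ is also that of the map of universal covers. So it is connected, simple and $\F_p$-acyclic, and its homotopy groups are $\Z[1/p]$-modules \cite[V.3]{BK}. The obstruction groups $H^{j+1}(\Z/p;\pi_jF)$, $j\geq1$, therefore vanish for any action. The universal covers have the same completion, so the last claim follows from (\ref{completion}) and $(*)$.
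\end{proof}

\begin{proof}[Proof of Theorem \ref{miller}]
(1) The space $\widetilde Y$ is null by Proposition \ref{sc}. A map $Z\to Y$ that is nontrivial on $\pi_1$ would make $Z$ a homotopy retract of a small covering. This is impossible because $H^*Z$ is not locally finite. Now apply $(*)$.

(2) Let $Y$ be null and let $Y'$ be a small covering, which is null too. We first show that $\nu(\rH^*Y')\geq1$. Write $x$ for a generator of $H^2Z$. Every nonzero submodule of $\rH^*Z$ contains a power of $x$, as one sees by applying the Bockstein. A module map preserves $p$-th powers of classes of even degree. So in the nilpotent case there is no nonzero map $\rH^*Y'\to\rH^*Z$.

In the finite type case $H^*Y'$ is also of finite type. By \cite[Th\'eor\`eme 3.1.1]{La}, every map of unstable algebras $H^*Y'\to H^*Z$ is then induced by a map $Z\to R_\infty Y'$. The fibre lemma \cite[II.5.1]{BK} shows that Lemma \ref{lift} applies to $Y'\to R_\infty Y'$. So this map lifts to $Y'$ and is inessential. There is thus only one map of unstable algebras $H^*Y'\to H^*Z$. Hence $TH^*Y'$ is $\F_p$ in degree zero, and $\nu(\rH^*Y')\geq1$ again.

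By Proposition \ref{sc}, $H^*\widetilde Y$ is locally finite. It remains to treat the case $\pi_1Y'=\Z/p$. Let $y\in H^2Y'$ be the pullback of $x$. If $y$ were not nilpotent, $\rH^*Z\to\rH^*Y'$ would be injective, and $\nu(\rH^*Z)=0$ would force $\nu(\rH^*Y')=0$. So $y$ is nilpotent.

Up to a unit, $y$ is the mod $p$ Euler class of the circle bundle $\widetilde Y\times_{\Z/p}S^1\to Y'$. The total space fibres over a circle with fibre $\widetilde Y$, so its cohomology is locally finite by the Wang sequence. Put $\Lambda=H^*Y'$. By the Gysin sequence, $\Lambda/y\Lambda$ is locally finite. The ideals $y^i\Lambda$ form a finite filtration by submodules, and $y^i\Lambda/y^{i+1}\Lambda$ is a quotient of $\Sigma^{2i}(\Lambda/y\Lambda)$. Hence $\Lambda$ is locally finite.
\end{proof}

\section{When $\B_\cP G$ is the nullification of $\B G$}

Recall that $\Gamma=\pi_0G$, and that $N$ and (LF) were defined in the introduction.

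\begin{thm}\label{main}
Let $G$ be a Lie group and $\cP$ a set of primes.
\begin{enumerate}
\item If {\rm (LF)} holds, then $\bP_{W_\cP}\B G\simeq\B_\cP G$.
\item Suppose that $\Gamma$ is countable and that, for each $p\in\cP$, either $H^*(\uB N;\F_p)$ is of finite type or the elements of positive degree of the mod $p$ algebras in {\rm (LF)} are nilpotent. Then $\bP_{W_\cP}\B G\simeq\B_\cP G$ if and only if {\rm (LF)} holds.
\item In all cases, the equivalence holds for $G$ if and only if it holds for $\Gamma$.
\end{enumerate}
Whenever the equivalence holds, $f\colon\B G\to\B_\cP G$ is the nullification map.
\end{thm}

\begin{proof}
By Proposition \ref{model}(1), the equivalence holds if and only if $\B_\cP G$ is $\B\Z/p$-null for every $p\in\cP$, and in that case $f$ is the nullification map. By parts (2) and (3) of the same proposition, the algebras in (LF) are exactly the mod $p$ cohomology algebras of the small coverings of $\B_\cP G$. So (1) follows from Theorem \ref{miller}(1).

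Statement (2) follows from Theorem \ref{miller}(2), once we know that the universal cover $\B_\cP G_N$ has countable homotopy groups. Its $\Z[\cP^{-1}]$-homology is that of $\B G_N$, which is countable. For $p\in\cP$ its mod $p$ homology is that of $\uB N$. This is countable too, because $\uB N$ is the nerve of the orbit category of finite subgroups of $N$ \cite[section 2]{Fl}. So the integral homology groups have countable $\cP$-torsion, and are countable modulo it. The space is simply connected, so its homotopy groups are countable.

For (3), Proposition \ref{model} shows that the canonical map $\B_\cP G\to\B_\cP\Gamma$ is an isomorphism on $\pi_1$. It also shows that the two universal covers map compatibly to $\uB N$ by mod $p$ homology isomorphisms, for each $p\in\cP$. Now apply Lemma \ref{lift}.
\end{proof}

\section{The nullification for some classes of groups}

\begin{cor}\label{fd}
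Suppose that $\uE\Gamma$ has a finite-dimensional model. Then $\bP_{W_\cP}\B G\simeq\B_\cP G$ for every set of primes $\cP$. This space has fundamental group $\Gamma/N$. Its universal cover has the $\Z[\cP^{-1}]$-homology of $\B G_N$, and the mod $p$ homology of $\uE\Gamma/N$ for each $p\in\cP$.
\end{cor}

\begin{proof}
Each $\uB K=\uE\Gamma/K$ is finite-dimensional, so (LF) holds. The rest is Proposition \ref{model}.
\end{proof}

This applies to hyperbolic groups and to all groups of finite virtual cohomological dimension (see \cite{Lu}). In particular it covers supersoluble groups at the prime $2$ and all crystallographic groups, two cases left open in sections 5 and 6 of \cite{Fl}.

\begin{exmp}
Let $G$ have finitely many components, and let $\cP$ contain all the primes. Then $N=\Gamma$, so $\bP_{W_\infty}\B G$ is simply connected and $\F_p$-acyclic for all $p$. It is therefore a rational space, and $f$ is the localization of $\B G$ with respect to rational homology. For compact $G$ this is the statement conjectured in \cite[Example 3.5]{Fl}. Its analogue at one prime is due to \cite{Dw} and \cite{CF}.
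\end{exmp}

\begin{exmp}
The wallpaper group $\mathbf{p3}$ has $\uB\mathbf{p3}\simeq S^2$ \cite[section 6]{Fl}. Let $G$ be a restricted direct product of infinitely many copies of it. Then $\uB G$ is an infinite weak product of $2$-spheres, which has no model of finite dimension or of finite type. It is simply connected and the Steenrod operations of positive degree vanish on its cohomology, so (LF) holds for the set of all primes.
\end{exmp}

The converse direction detects failures among quite elementary groups.

\begin{prop}
The space $\uB G$ is not $\B\Z/2$-null, and hence $\bP_{W_\infty}\B G\not\simeq\uB G$, for the following groups:
\begin{enumerate}
\item the virtually abelian group $D=(\bigoplus_{\mathbb N}\Z)\rtimes\{\pm1\}$;
\item the finitely presented metabelian group $\Z[t^{\pm1},(1+t)^{-1}]\rtimes\langle-1,t,1+t\rangle$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We use mod $2$ coefficients. The space $X=\uB D$ is the union of its retracts $X_r=\mathbb T^r/\{\pm1\}$, where $\mathbb T^r=\mathbb R^r/\Z^r$. It is a countable complex, and it is simply connected because $D$ is generated by involutions.

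The fixed set $F\subset\mathbb T^r$ has $2^r=\dim H^*\mathbb T^r$ points. So the restriction $H^*_{\Z/2}(\mathbb T^r)\to H^*_{\Z/2}(F)$ in Borel cohomology is injective \cite[VII.1]{Br}. The ring $H^*(X_r,F)\cong H^*_{\Z/2}(\mathbb T^r,F)$ thus maps to zero in $H^*_{\Z/2}(\mathbb T^r)$, and so its products vanish. Hence all products vanish in $\rH^*X_r$, and in $\rH^*X=\lim_r\rH^*X_r$.

Collapsing the complement of a small ball around $0\in\mathbb T^r$ induces a map $X_r\to\Sigma\RP^{r-1}$. For $r\geq2$ it is a map of mod $2$ degree one between closed pseudomanifolds, so it is nonzero on $H^r$. For $r=2^j+1$, the operation $\mathrm{Sq}^{2^{j-1}}\cdots\mathrm{Sq}^2\mathrm{Sq}^1$ takes the class of degree two of $\Sigma\RP^{r-1}$ to the top class. So for each $j\geq1$ some $u_j\in H^2X$ supports a nonzero operation of degree $2^j-1$. The element $(u_j)_j$ of $\prod_j\rH^*X$ generates an infinite module. By Lemma \ref{tensor}, $H^*X$ is not locally finite. By Theorem \ref{miller}(2), $X$ is not $\B\Z/2$-null.

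(2) This group contains Baumslag's finitely presented group \cite{Ba} with index two. The ring $\Z[t^{\pm1},(1+t)^{-1}]$ is free abelian on the $t^i$ ($i\in\Z$) and the $(1+t)^{-j}$ ($j\geq1$). So the torsion elements generate a copy of $D$, and the universal cover of $\uB G$ is $\uB D$.
\end{proof}

\section{Two groups that cohomology does not distinguish}

\begin{thm}\label{twins}
There are countable discrete groups $G$ and $G'$, generated by torsion elements, such that $H^*(\uB G;\F_p)\cong H^*(\uB G';\F_p)$ as unstable algebras for every prime $p$, while
$\bP_{W_\infty}\B G\simeq\uB G$ and $\bP_{W_\infty}\B G'\not\simeq\uB G'$.
\end{thm}

For these groups and the set of all primes, $N$ is the whole group, so the algebras in the statement are the only ones in (LF). In particular $G$ does not satisfy (LF), and the hypothesis of finite type or nilpotence in Theorem \ref{main}(2) cannot be removed.

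We use the notation of section 3 with $p=2$, so that $Z_k=\RP^{2k}$. For $n\geq4$, let $L_n$ be the quotient of $U(2)^n$ by the kernel of the multiplication map $(S^1)^n\to S^1$ on its centre. There is a central extension
$$S^1\longrightarrow L_n\longrightarrow SO(3)^n .$$
Choose a $(2n+1)$-connected Stiefel manifold on which $L_n$ acts freely, and let $F_n$ be the quotient. It is a simply connected closed manifold, and $F_n\to\B L_n$ is $(2n+2)$-connected. Let $g_n\colon\CP^n\to F_n$ be a smooth pointed map that lifts $\CP^n\subset\B S^1\to\B L_n$ up to homotopy.

\begin{lem}\label{blocks}
These spaces and maps have the following properties.
\begin{enumerate}
\item The map $g_n$ is zero on reduced mod $2$ cohomology.
\item If $\alpha\colon Z_4\to\CP^n$ is nonzero on $H^2(-;\F_2)$, then $g_n\alpha$ is essential.
\item Given $j\geq1$ and $k$, there is a $k'$ such that $[\Sigma^jZ_{k'},F_n]\to[\Sigma^jZ_k,F_n]$ is trivial for all $n$.
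\end{enumerate}
\end{lem}

\begin{proof}
(1) The image of $Q_8^n$ in $L_n$ is an extraspecial group of order $2^{2n+1}$, with centre $\{\pm1\}\subset S^1$. By Quillen's computation \cite{Qu}, its mod $2$ cohomology in degrees below $2^n$ is inflated from its central quotient. So its classes of degree $0<i<2^n$ vanish on the centre. Since $H^*\B S^1\to H^*\B\{\pm1\}$ is injective, $H^i\B L_n\to H^i\B S^1$ is zero in this range. As $2n<2^n$, the claim follows.

(2) If $g_n\alpha$ is inessential, then $Z_4\to\B S^1$ factors through the fibre $SO(3)^n$ of $\B S^1\to\B L_n$. Every class of positive degree of $SO(3)^n$ has zero fourth power. The generator of $H^2\RP^8$ does not.

(3) For fixed $n$, the tower $([\Sigma^jZ_k,F_n])_k$ consists of finite groups, and its limit is trivial by Miller's theorem \cite{Mi}. So it is pro-trivial. The same holds for $([\Sigma^{j-1}Z_k,SO(3)])_k$. Since $[\Sigma^{j-1}Z_k,S^1]=0$, the group $[\Sigma^jZ_k,\B L_n]=[\Sigma^{j-1}Z_k,L_n]$ embeds naturally in $[\Sigma^{j-1}Z_k,SO(3)]^n$. Hence a single $k'$ works for all the spaces $\B L_n$. It then works for $F_n$ whenever $2n\geq j+2k$. We enlarge it to take care of the finitely many remaining $n$.
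\end{proof}

\begin{proof}[Proof of Theorem \ref{twins}]
For $n\geq4$ put $X_n=\CP^n\times\prod_{4\leq i<n}F_i$. Let $X$ be the union of these manifolds along the embeddings
$$X_n\longrightarrow X_{n+1},\qquad(x,y)\longmapsto(x,y,g_n(x)).$$
Define $X'$ in the same way, with constant maps in place of the $g_n$. Both spaces have the homotopy type of countable simply connected complexes. By Lemma \ref{blocks}(1) and the K\"unneth formula, the two systems of embeddings induce the same maps on mod $2$ cohomology. So $H^*(X;\F_2)\cong H^*(X';\F_2)$ as unstable algebras. The space $X'$ retracts onto $\CP^\infty$, so it is not $\B\Z/2$-null.

We claim that $X$ is $\B\Z/2$-null. The coordinates define maps $a\colon X\to\CP^\infty$ and $q_i\colon X\to F_i$, with $q_n=g_na$ on $X_n$. A map from a finite complex to $X$ lands in $X_n$ for all large $n$. So it is inessential as soon as its composites with $a$ and with all the $q_i$ are inessential.

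For $j\geq1$ we have $[\Sigma^jZ_k,\CP^\infty]=0$. By Lemma \ref{blocks}(3), the tower $([\Sigma^jZ_k,X])_k$ is then pro-trivial. By the Milnor sequences, it only remains to show that each $h\colon Z\to X$ is inessential on every $Z_k$. All the maps $q_ih$ are inessential by Miller's theorem. Choose $n$ with $h(Z_4)\subset X_n$. On $Z_4$ we have $g_nah=q_nh$, so Lemma \ref{blocks}(2) shows that $ah$ is zero on $H^2(-;\F_2)$. Since $H^2(Z;\Z)\to H^2(Z;\F_2)$ is bijective, $ah$ is inessential too. This proves the claim.

Now localize $X$ and $X'$ at $2$. This does not change their mod $2$ cohomology or, by (\ref{completion}), the pointed mapping spaces from $\B\Z/2$. For odd $p$ both spaces become $\F_p$-acyclic, hence $\B\Z/p$-null. So $X_{(2)}$ is $W_\infty$-null, $X'_{(2)}$ is not, and their unstable algebras agree at every prime.

By \cite{LN} there are discrete groups with $\uB G\simeq X_{(2)}$ and $\uB G'\simeq X'_{(2)}$. We can take them to be countable. Indeed, the orbit category model shows that $\uB$ commutes with directed unions of subgroups and takes countable groups to countable complexes. Choose a countable subgroup $H_0\leq G$ with $\pi_*\uB H_0\to\pi_*\uB G$ onto. Then choose countable subgroups $H_{i+1}\geq H_i$ such that the kernel of $\pi_*\uB H_i\to\pi_*\uB G$ dies in $\pi_*\uB H_{i+1}$. Replace $G$ by $\bigcup_iH_i$, and do the same for $G'$.

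Both groups are generated by torsion elements, by Lemma \ref{pi1}. The assertions about the nullifications follow from Proposition \ref{model}(1).
\end{proof}

\end{document}
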